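\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\tM}{\widetilde M}

\begin{document}
\title[The Markus conjecture and parallel foliations]{The Markus conjecture and parallel foliations of codimension two}
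\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Markus conjecture predicts that a closed affine manifold with a parallel volume form is complete. We prove it for $n$-manifolds with $n-2$ independent parallel vector fields, and more generally whenever there is a parallel foliation of codimension two with complete leaves and a parallel transverse area form. It follows that the conjecture holds for all closed affine $3$-manifolds with non-discrete automorphism group. The developing map is not assumed to be injective.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Markus from the early 1960s states that a closed affine manifold with a parallel volume form is geodesically complete. A natural way to approach it is to divide out the directions in which completeness is already known. If a parallel foliation of $M$ has complete leaves, then the leaf space $\Sigma$ of the universal cover is again an affine manifold, and $M$ is complete precisely when $\Sigma$ is. The difficulty is that the fundamental group need not act properly on $\Sigma$. In codimension one this does not matter, since $\Sigma$ is an interval. In codimension two $\Sigma$ can be spread over the plane with infinitely many sheets, and the known results on closed affine surfaces do not apply. In this paper we deal with this case when the transverse holonomy preserves area.

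\begin{theorem}\label{main}
Let $M$ be a closed affine manifold and $\cW\subset TM$ a parallel distribution of codimension two. Suppose that the leaves of $\cW$ are complete, and that the flat bundles $\cW$ and $TM/\cW$ have parallel volume forms. Then $M$ is complete.
\end{theorem}

The condition on the leaves is often automatic, and we obtain the following cases of the conjecture.

\begin{cor}\label{fields}
A closed affine $n$-manifold with a parallel volume form is complete if
\begin{itemize}
\item[(i)] it has $n-2$ linearly independent parallel vector fields, or
\item[(ii)] $n=3$ and its group of affine automorphisms is not discrete.
\end{itemize}
\end{cor}

For flat metrics of signature $(2,2)$ the transverse area form can be dispensed with.

\begin{theorem}\label{walker}
Let $M$ be a closed flat pseudo-Riemannian manifold of signature $(2,2)$. If $M$ has a parallel field of null $2$-planes with complete leaves, then $M$ is complete.
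\end{theorem}

The main ingredient is a result about affine surfaces alone. We call a simply connected affine surface \emph{standard} if it is isomorphic to $\bR^2$ or to the universal cover of $\bR^2\setminus\{0\}$.

\begin{theorem}\label{hd}
Let $\Sigma$ be a simply connected affine surface which is not standard, and let $\Delta\subset\Aut(\Sigma)$ be a discrete group of area-preserving automorphisms. Then $H_i(\Delta;A)=0$ for all $i\geq3$ and all $\bQ\Delta$-modules $A$.
\end{theorem}

To prove this we let $\Delta$ act on the $4$-manifold of pairs $(p,e)$, where $p\in\Sigma$ and $e$ is an inner product of determinant one on $T_p\Sigma$. A non-zero class in $H_3$ would split the quotient into two unbounded parts. We show in Section \ref{surfaces} that all the incompleteness lies in one of them, and in Section \ref{half} that the other could only be unbounded if $\Sigma$ were standard. In the setting of Theorem \ref{main} the resulting bound forces the leaves of $\cW$ to be compact, and this reduces the problem to closed surfaces.

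These results are special cases of the Markus conjecture, and we make no claim about the general one. Replacing $n-2$ by $n-3$ in Corollary \ref{fields}(i) would include the whole conjecture in dimension three, as one sees by taking products with a torus. We also do not know how to remove the hypothesis on the null planes from Theorem \ref{walker}.

\subsection{Relation to earlier work}

The conjecture is known when the holonomy is nilpotent \cite{FGH}, distal \cite{F2}, or solvable of rank at most the dimension \cite{GH}. Carri\`ere \cite{Ca} proved it when the linear holonomy has discompacity at most one, meaning that it collapses a ball in at most one direction. This covers surfaces and flat Lorentzian manifolds, but not $3$-manifolds with a parallel vector field. Indeed, the matrices
\[\begin{pmatrix}1&k^2&0\\0&k&0\\0&0&k^{-1}\end{pmatrix}\]
fix a vector, and two of their singular values tend to zero as $k\to\infty$. The stabiliser of a vector in $\SL_3(\bR)$ is also neither solvable nor distal.

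Recent progress in higher discompacity has concerned \emph{Kleinian} manifolds, that is, quotients of open subsets of affine space. Under this assumption completeness was proved by Tholozan \cite{Th} for linear holonomy in $\operatorname{U}(n,1)$ or $\operatorname{SO}(3,\mathbb C)$, and by Diaf, Galiay and Hanounah for signature $(2,2)$ \cite{DGH1} and for solvable or rank one holonomy \cite{DGH2}. For results of Hanounah in dimension three see \cite[Theorem 1.8]{Ha} and the discussion in \cite[Section 1.1]{DGH2}. We make no Kleinian assumption, and the holonomy along $\cW$ in Theorem \ref{main} is arbitrary apart from preserving volume.

Several of our tools are classical. The use of ellipses to probe an incomplete structure comes from \cite{Ca}. Recentring a sequence of convex sets by a cocompact group goes back to Benz\'ecri \cite{Be}, and Fried \cite{F1} obtained half-spaces in this way as limits of large balls. The horoballs of Section \ref{surfaces} are the analogues of those attached to the saddle connections of a translation surface.

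\subsection*{Notation and conventions}
Affine manifolds are assumed to be connected. In Sections \ref{surfaces} to \ref{homology} we denote by $\Sigma$ a simply connected affine surface which is not standard, and by $D\colon\Sigma\to\bR^2$ its developing map. We use $D$ to identify all tangent spaces of $\Sigma$ with $\bR^2$. An automorphism of $\Sigma$ acts on $\bR^2$ through its holonomy. It is \emph{area-preserving} if its linear part has determinant one.

We write $\cQ$ for the space of inner products on $\bR^2$, and $\bH\subset\cQ$ for the hyperbolic plane of those with determinant one. The group $\Aut(\Sigma)$ is a Lie group which acts properly on the frame bundle of $\Sigma$ \cite{Ko}, and hence on $\Sigma\times\cQ$.

\section{Affine surfaces}\label{surfaces}

In this section we introduce a function measuring the distance to the missing points of $\Sigma$, and prove that the set where it is small is connected.

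\subsection{Singular points}

For $p\in\Sigma$ let $\cE_p\subset\bR^2$ be the domain of the exponential map, so that $D(\exp_pv)=Dp+v$. The set
\[\cS=\{(p,v)\in\Sigma\times\bR^2: v\notin\cE_p\}\]
is closed. If $\cE_p=\bR^2$ for some $p$, then the image of $\exp_p$ is open and closed, and $D$ is a diffeomorphism. So all the fibres $\cS_p$ are non-empty.

By a \emph{section} we mean a continuous section of $D$ over a subset of $\bR^2$. Two sections over convex sets which agree at one point agree on the intersection of their domains.

\begin{definition}
Let $s$ be a section over a convex set $C$. A point $y\in\overline C$ is \emph{regular} if $s$ extends continuously to $C\cup\{y\}$, and \emph{singular} otherwise.
\end{definition}

\begin{lemma}\label{basic}
Let $s$ be a section over a convex set $C$, and take $x\in C$.
\begin{itemize}
\item[(i)] We have $C-x\subset\cE_{s(x)}$. If $[x,y)\subset C$, then $y$ is singular precisely if $y-x\notin\cE_{s(x)}$.
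\item[(ii)] If a section over an open convex set $C'$ agrees with $s$ at some point, then $C'$ contains no singular point of $s$.
\item[(iii)] Suppose that $p_k\to p$ in $\Sigma$. Let $U\ni0$ be an open convex set, each compact subset of which lies in $\cE_{p_k}$ for all large $k$. Then $U\subset\cE_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) is clear, as is the fact that $s$ lifts segments to geodesics. If $y-x\in\cE_{s(x)}$, then the section through $\exp_{s(x)}(y-x)$ over a small disc about $y$ agrees with $s$ on part of $[x,y)$. So $y$ is regular by (ii), and this gives (i).

For (iii), put $w_k=Dp-Dp_k$, so that $p=\exp_{p_k}(w_k)$ for large $k$. Given $v\in U$, the segment $w_k+[0,1]v$ lies in $\cE_{p_k}$ for large $k$, and its image under $\exp_{p_k}$ is the required geodesic.
\end{proof}

\subsection{The thin part}

Define a positive $\Aut(\Sigma)$-invariant function on $\Sigma\times\cQ$ by
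\[d(p,e)=\min\{|v|_e: v\in\cS_p\}.\]
It is lower semi-continuous because $\cS$ is closed, and upper semi-continuous by Lemma \ref{basic}(iii). If $u\in\cS_p$ attains the minimum, we call
\[t\mapsto(p_t,e),\qquad p_t=\exp_p(tu),\qquad 0\leq t<1,\]
a \emph{shortest ray} from $(p,e)$. Lemma \ref{basic}(i) shows that
\begin{equation}\label{ray}d(p_t,e)=(1-t)\cdot d(p,e).\end{equation}

Put $Y=\Sigma\times\bH$. Since $\Sigma$ is simply connected and non-compact, $Y$ is diffeomorphic to $\bR^4$.

\begin{prop}\label{thin}
For every $\epsilon>0$ the set $Y_\epsilon=\{(p,e)\in Y: d(p,e)<\epsilon\}$ is non-empty and connected.
\end{prop}

\begin{proof}
The set $Y_\epsilon$ is the union over $(p,v)\in\cS$ of the horoballs
\[\{p\}\times\{e\in\bH:|v|_e<\epsilon\}.\]
Suppose that there is a continuous surjection $Y_\epsilon\to\{0,1\}$. Colour each $(p,v)\in\cS$ by the value taken on its horoball. The colour is locally constant on $\cS$. Linearly dependent vectors in $\cS_p$ have nested horoballs, and hence the same colour.

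The two open parts of $Y_\epsilon$ project to non-empty open sets covering $\Sigma$. So there is a point $p$ for which $\cS_p$ contains both colours. Take a closed disc about $0$ containing vectors of both colours. In this disc choose $w_0,w_1\in\cS_p$, of colours $0$ and $1$, for which $|w_0\wedge w_1|$ is minimal. The minimum is positive.

We claim that the closed triangle with vertices $0,w_0,w_1$ meets $\cS_p$ only in $w_0$ and $w_1$. Any other point of it has the form $w=aw_0+bw_1$ with $0\leq a,b<1$, and then
\[|w\wedge w_1|=a\,|w_0\wedge w_1|,\qquad |w_0\wedge w|=b\,|w_0\wedge w_1|.\]
So either colour for $w$ would contradict minimality.

Thus $\exp_p$ is defined on the convex set obtained by removing $w_0$ and $w_1$ from the triangle. Put $m=\frac12(w_0+w_1)$. By Lemma \ref{basic}(i) the two paths
\[t\mapsto\big(\exp_p(tm),\,w_i-tm\big),\qquad 0\leq t\leq1,\]
lie in $\cS$, and so have constant colours. At $t=1$ they give opposite vectors at the same point with different colours. This is a contradiction.
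\end{proof}

\section{Half-planes}\label{half}

In this section we show that a cocompact family of maximal ellipses cannot touch arbitrarily large ones from the inside. We fix a discrete group $\Delta\subset\Aut(\Sigma)$ which preserves orientation, but not necessarily area. We also fix $R>0$ and a closed $\Delta$-invariant subset
\[Z\subset\{d=R\}\subset\Sigma\times\cQ\]
with the following properties:
\begin{itemize}
\item[(Z1)] the quotient $Z/\Delta$ is compact;
\item[(Z2)] a path in $\{d=R\}$ which starts in $Z$, and along which $\det e$ is constant, stays in $Z$.
\end{itemize}

\subsection{Admissible triples}

Suppose that $|u|_e=R$. For $R\leq r<\infty$ let $B_r(e,u)$ be the open $e$-disc of radius $r$ which contains $\{|v|_e<R\}$ and has $u$ on its boundary. These discs increase with $r$, and their union is the half-plane
\[B_\infty(e,u)=\{v:e(v,u)<R^2\}.\]
For $R\leq r\leq\infty$ define
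\[\cT_r=\big\{(p,e,u):\ (p,e)\in Z,\ \ |u|_e=R,\ \ u\in\cS_p,\ \ B_r(e,u)\subset\cE_p\big\}.\]
These sets are closed by Lemma \ref{basic}(iii), so the quotients $\cT_r/\Delta$ are compact. They are nested, and $\cT_\infty=\bigcap_{r<\infty}\cT_r$.

We call the elements of $\cT_\infty$ \emph{admissible triples}. An admissible triple defines an open set $H=\exp_p(B_\infty(e,u))$, which is the image of a section over the half-plane $D(H)$, together with a singular point $y=Dp+u$. We always use $e$-orthonormal affine co-ordinates in which
\[y=0,\qquad D(H)=\{x_2>0\}.\]
Let $e'$ be any inner product of determinant one in these co-ordinates. There is a unique $e'$-disc of radius $R$ in $D(H)$ with $y$ on its boundary. It defines a triple $(p',e',u')$ which has the same $H$ and $y$, depends continuously on $e'$, and satisfies $d(p',e')=R$. By (Z2) all these triples are admissible.

\begin{lemma}\label{two}
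If $\cT_\infty$ is non-empty, then for some admissible triple the section $H$ has a singular point other than $y$.
\end{lemma}

\begin{proof}
Suppose not, and let $J_e$ denote rotation by a right angle for $e$. Then $u\pm J_eu\in\cE_p$ for every admissible triple. Since $\cT_\infty/\Delta$ is compact there is an $\eta>0$ such that
\begin{equation}\label{eta}d\big(\exp_p(u\pm J_eu),e\big)\geq\eta\qquad\text{for all }(p,e,u)\in\cT_\infty.\end{equation}

Fix an admissible triple. The section $H$ extends continuously over the positive $x_1$-axis, and we let $q_X$ be its value at $(X,0)$. For each $\tau\in\bR$ the formula
\[|v|^2=(R/X)^2\,(v_1-\tau v_2)^2+(X/R)^2\,v_2^2\]
defines an inner product of determinant one for which $(X,0)$ has length $R$. Applying \eqref{eta} to the corresponding triples, we find that $\cE_{q_X}$ contains every $v$ with $0<|v_2|<\eta R/X$. It also contains every $v$ with $v_1>0$ and $v_2\geq0$. So there is a section over the quadrant
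\[\{x_1>X,\ x_2>-\eta R/X\}\]
which agrees with $H$ where $x_2>0$. Letting $X\to0$ we obtain a section over $\{x_1>0\}$ with the same property.

Together with $H$ this gives a section over each half-plane $\{x_1\cos\theta+x_2\sin\theta>0\}$ with $0\leq\theta\leq\pi/2$. The origin is singular for each of them by Lemma \ref{basic}(i). By (Z2) they all come from admissible triples with inner product $e$. The same argument applies with $x_1$ replaced by $-x_1$.

We can therefore rotate through right angles indefinitely in both directions. The resulting sections $H_j$, for $j\in\bZ$, patch to a map $\phi$ from the universal cover of $\bR^2\setminus\{0\}$ to $\Sigma$, such that $D\circ\phi$ is the covering projection. Let $U\subset\Sigma$ be the image of a section over an open disc, and suppose that $U$ meets some $H_j$. Then $0\notin D(U)$ by Lemma \ref{basic}(ii). On each sheet over $D(U)$ the map $\phi$ gives a section whose image is either equal to $U$ or disjoint from it. Hence $\phi$ has open and closed image and is a covering. Since $\Sigma$ is simply connected, $\phi$ is an isomorphism and $\Sigma$ is standard, contrary to assumption.
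\end{proof}

\subsection{The stabiliser of a half-plane}

A half-plane with two singular points cannot be tilted. We use this to show that its stabiliser is too large to be discrete.

\begin{lemma}\label{none}
There are no admissible triples.
\end{lemma}

\begin{proof}
Otherwise take a triple as in Lemma \ref{two}, with a second singular point $y^*=(\ell,0)$. Let $\Delta_H\subset\Delta$ be the stabiliser of $H$. Let $P$ be the set of inner products $e'$ of determinant one with $|y^*|_{e'}\geq1$. This is the complement of a horoball in the hyperbolic plane. We first claim that
\begin{equation}\label{cover}P\subset\Delta_H\cdot C\quad\text{for some compact set }C\subset\cQ.\end{equation}

If not, there is a sequence $e_k\in P$ which eventually leaves every set $\Delta_H\cdot C$. Let $(p_k,e_k,u_k)$ be the corresponding admissible triples. After passing to a subsequence there are $\delta_k\in\Delta$ such that $\delta_k(p_k,e_k,u_k)$ converges to an admissible triple $(p_\infty,e_\infty,u_\infty)$. We can assume that all the sets $\delta_kH$ contain $p_\infty$. In the co-ordinates attached to the limit, $D(\delta_kH)$ is then, for large $k$, the region above the graph of an affine function $g_k$, and $g_k\to0$.

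The segment $I_k=[\delta_ky,\delta_ky^*]$ lies on this graph. Its first endpoint tends to the origin, and its length for $\delta_ke_k$ is at least $1$. So after passing to a further subsequence, the projections of the $I_k$ to the horizontal axis contain a common open interval. By Lemma \ref{basic}(ii) neither endpoint of $I_l$ lies in $D(\delta_kH)$. Hence $g_l\leq g_k$ on this interval, and by symmetry $g_k=g_l$. It follows that $\delta_kH=\delta_lH$. For fixed $l$ the elements $\delta_l^{-1}\delta_k\in\Delta_H$ now move the $e_k$ into a compact set. This contradiction proves \eqref{cover}.

Since $\Delta$ acts properly on $\Sigma\times\cQ$, the holonomy embeds $\Delta_H$ as a discrete group of maps
\[(x_1,x_2)\mapsto(ax_1+bx_2+c,\ a'x_2),\qquad a,a'>0.\]
Let $N\cong\bR^2$ be the group of such maps with $a=a'=1$. Conjugation by the above map acts on $N$ with eigenvalues $a/a'$ and $a$.

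Apply \eqref{cover} to an element $e'\in P$ with $|y^*|_{e'}$ very large. This gives an element of $\Delta_H$ for which $|\log a|$ is very large and $|\log aa'|$ is bounded in terms of $C$. Inverting it if necessary, we obtain $\delta\in\Delta_H$ with $a<1<a'$. Conjugation by $\delta$ contracts $N$, so $\Delta_H\cap N$ is trivial by discreteness. Thus $\Delta_H$ is abelian. The linear part of $\delta$ has distinct real eigenvalues, so the linear parts of all elements of $\Delta_H$ are simultaneously diagonal. They therefore preserve a geodesic in the hyperbolic plane $\cQ/\bR_{>0}$. By \eqref{cover} the complement of a horoball lies within a bounded distance of this geodesic, which is absurd.
\end{proof}

\begin{prop}\label{key}
There is an $r>R$ such that no shortest ray from a point of $\{d\geq r\}$ meets $Z$.
\end{prop}

\begin{proof}
By Lemma \ref{none} and compactness, $\cT_r$ is empty for some finite $r>R$. Suppose that $d(p,e)\geq r$, and that the shortest ray defined by $u\in\cS_p$ meets $Z$ at time $t$. Then $(p_t,e,(1-t)u)\in\cT_r$ by Lemma \ref{basic}(i), which is impossible.
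\end{proof}

\begin{cor}\label{noncpt}
The group $\Delta$ does not act cocompactly on the level set $\{d=1\}\subset\Sigma\times\cQ$.
\end{cor}

\begin{proof}
Otherwise we could take $Z=\{d=1\}$. But $d$ can be made arbitrarily large by rescaling $e$, and by \eqref{ray} every shortest ray from a point with $d\geq1$ meets $Z$.
\end{proof}

\section{Homology of discrete automorphism groups}\label{homology}

In this section $\Delta\subset\Aut(\Sigma)$ is discrete and area-preserving, so that it acts properly on $Y=\Sigma\times\bH$. We say that a subset of $Y$ is \emph{bounded} if it is contained in $\Delta\cdot L$ for some compact set $L\subset Y$.

\subsection{Ends}

Let $K\subset Y$ be a closed, bounded, $\Delta$-invariant subset, and choose $0<\epsilon<R$ such that $\epsilon<d<R$ on $K$. By Proposition \ref{thin} the set $Y_\epsilon$ lies in a single component of $Y\setminus K$. Let $E$ be the union of the other components.

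\begin{prop}\label{end}
The set $E$ is bounded.
\end{prop}

\begin{proof}
We first show that $E\cap\{d\leq r\}$ is bounded for every $r$. If $L\subset Y$ is bounded, then so is
\[L^+=\big\{(\exp_pv,e):\ (p,e)\in L,\ \ d(p,e)\geq\epsilon,\ \ |v|_e\leq\epsilon/2\big\}.\]
A shortest ray from a point $(p,e)\in E\cap\{d\leq r\}$ has $e$-length at most $r$ and eventually enters $Y_\epsilon$. It therefore meets $K$, and by \eqref{ray} we have $d\geq\epsilon$ until it does so. Following the ray backwards, we see that $(p,e)$ lies in the set obtained from $K$ by applying the operation $L\mapsto L^+$ a total of $\lceil2r/\epsilon\rceil$ times.

Now put $Z=E\cap\{d=R\}$. This set is $\Delta$-invariant, and it is closed because $\overline E\subset E\cup K$. We have just proved (Z1). Property (Z2) holds because a path in $Y\cap\{d\geq R\}$ does not meet $K$. For the same reason, every shortest ray from a point of $E\cap\{d\geq R\}$ meets $Z$. Proposition \ref{key} now shows that $d$ is bounded on $E$, and the result follows.
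\end{proof}

\subsection{Proof of Theorem \ref{hd}}

Choose a $\Delta$-invariant triangulation of $Y$ \cite{Il}, and let $C^*_c$ be the complex of finitely supported rational cochains. The stabilisers of simplices are finite, so this is a complex of projective $\bQ\Delta$-modules. Since $Y\cong\bR^4$ and $\Delta$ preserves orientation, its cohomology is the trivial module $\bQ$ in degree $4$. It is therefore a projective resolution of $\bQ$, and
\[H_i(\Delta;A)\cong H^{4-i}\big(C^*_c\otimes_{\bQ\Delta}A\big).\]
Summing over $\Delta$ identifies the complex on the right with that of equivariant $A$-valued cochains of bounded support. We must show that its cohomology vanishes in degrees $0$ and $1$. A cocycle of degree $0$ is constant, and hence zero, since $Y$ is unbounded by Proposition \ref{thin}.

Let $\alpha$ be a cocycle of degree $1$. It is the coboundary of some $A$-valued function $f$ on the vertices. Let $K$ be the union of all closed simplices containing an edge on which $\alpha$ is non-zero. Then $f$ is constant on the vertices of any closed simplex which meets $Y\setminus K$, and so defines a locally constant function on $Y\setminus K$. After adding a constant we can assume that this function vanishes on the component containing $Y_\epsilon$.

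For $\delta\in\Delta$ the function $\delta\cdot f-f$ is constant, and it vanishes because $Y_\epsilon$ is invariant. So $f$ is equivariant. Its support lies in $K\cup E$, which is bounded by Proposition \ref{end}. Thus the class of $\alpha$ is zero.\qed

\begin{remark}
Both standard surfaces have to be excluded. The plane carries discrete groups $\bZ^2\rtimes\bZ$, and the universal cover of $\bR^2\setminus\{0\}$ carries cocompact lattices in the universal cover of $\SL_2(\bR)$. The second example is the transverse structure of a horocycle flow. It shows that a foliation of a closed manifold with a transverse area-preserving affine structure need not be transversely complete.
\end{remark}

\section{Completeness}\label{complete}

In this section we prove the remaining results of the introduction. Besides Carri\`ere's theorem for surfaces, we use two results of Goldman and Hirsch \cite{GH} on a closed affine $n$-manifold with a parallel volume form:
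\begin{itemize}
\item[(GH1)] the Zariski closure of its affine holonomy group acts transitively on $\bR^n$;
\item[(GH2)] if its holonomy group is polycyclic of Hirsch length at most $n$, then it is complete.
\end{itemize}
Completeness is unaffected by passing to a finite cover.

\subsection{The leaf space}

Let $M$ be a closed affine $n$-manifold with a parallel volume form, and let $\cW$ be a parallel distribution of codimension two with complete leaves. Put $\Gamma=\pi_1(M)$. Under the developing map $\dev\colon\tM\to\bR^n$ the distribution corresponds to a subspace $W\subset\bR^n$.

Since the leaves are complete, translations by $W$ lift to an action on $\tM$. Choose a linear projection $\bR^n\to W$, and let $\Sigma\subset\tM$ be the zero set of its composite with $\dev$. Then $\tM\cong\Sigma\times W$. So $\Sigma\cong\tM/W$ is a simply connected affine surface, with developing map $D\colon\Sigma\to\bR^n/W\cong\bR^2$. The manifold $M$ is aspherical, and it is complete precisely if $D$ is a diffeomorphism.

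The action of $\Gamma$ on $\Sigma$ gives an exact sequence
\begin{equation}\label{ext}1\to\Gamma_0\to\Gamma\to\Delta\to1,\qquad\Delta\subset\Aut(\Sigma).\end{equation}
Let $G$ be the Zariski closure of the holonomy of $\Delta$ in the affine group of $\bR^2$. By (GH1) it is transitive. In particular $\Delta$ preserves no non-empty proper algebraic subset of $\bR^2$.

\begin{prop}\label{cont}
If $\Aut(\Sigma)$ is not discrete then $M$ is complete.
\end{prop}

\begin{proof}
A Levi subgroup of $G$ is reductive, and so fixes a point of $\bR^2$. Hence the unipotent radical $U\subset G$ is already transitive. In suitable affine co-ordinates its Lie algebra is a transitive subalgebra of the Heisenberg algebra $\langle\partial_1,\,x_1\partial_2,\,\partial_2\rangle$. It therefore contains $\partial_2$ and a field $\partial_1+cx_1\partial_2$. These are the co-ordinate fields of the polynomial co-ordinate system $(x_1,\,x_2-\frac12cx_1^2)$.

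The Lie algebra of $\Aut(\Sigma)$ is a non-zero space of affine vector fields on $\bR^2$. It is invariant under $\Delta$, and hence under $G$, so it contains a non-zero field fixed by $U$. This field is constant in the above co-ordinates. We can therefore write it as $\partial/\partial t$ in some polynomial co-ordinate system $(s,t)$.

Since its lift to $\Sigma$ is complete, we have $\Sigma\cong J\times\bR$, where $J=\{t\circ D=0\}$ is a connected curve on which $s\circ D$ is a local diffeomorphism. So $D$ is a diffeomorphism onto $\{s\in I\}$ for some open interval $I$. The frontier of this set is a $\Delta$-invariant proper algebraic subset, and hence is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is incomplete. By Proposition \ref{cont} the group $\Aut(\Sigma)$ is discrete, and in particular $\Sigma$ is not standard. The group $\Delta$ is area-preserving, so Theorem \ref{hd} applies to it. Consider the spectral sequence
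\[E^2_{ij}=H_i\big(\Delta;H_j(\Gamma_0;\bQ)\big)\Longrightarrow H_{i+j}(\Gamma;\bQ)\]
of the extension \eqref{ext}. Its terms vanish for $i\geq3$. On the other hand $H_n(\Gamma;\bQ)\neq0$, because $M$ is closed, orientable and aspherical. Hence $H_j(\Gamma_0;\bQ)\neq0$ for some $j\geq n-2$.

The fibres of the submersion $\tM/\Gamma_0\to\Sigma$ are connected aspherical $(n-2)$-manifolds with fundamental group $\Gamma_0$. They must therefore be compact, and it follows that the submersion is a proper map. Since $\Delta$ acts properly and cocompactly on $\tM/\Gamma_0$, it does so on $\Sigma$. A good compact $2$-orbifold is finitely covered by a surface \cite{Sc}, so $\Sigma$ covers a closed affine surface with a parallel area form. Such a surface is complete \cite{Ca}, which is a contradiction.
\end{proof}

\subsection{Parallel vector fields}

Part (i) of Corollary \ref{fields} is a special case of the following result. Completeness of the leaves is proved by a standard argument; compare \cite{F2,HM}.

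\begin{cor}\label{flag}
Let $M$ be a closed affine manifold with a parallel volume form. Suppose that there are parallel distributions $0=\cW_0\subset\cdots\subset\cW_k=\cW$, with $\cW$ of codimension two, such that each $\cW_i/\cW_{i-1}$ has a parallel positive definite inner product. Then $M$ is complete.
\end{cor}

\begin{proof}
On a double cover both $\cW$ and $TM/\cW$ have parallel volume forms. So it is enough to show, by induction on $i$, that the constant vector fields $w\in W_i$ are complete on $\tM$. Choose a complement to $\cW_{i-1}$ in $\cW_i$ over $M$, and let $\hat w$ be the component of $w$ in the lift of this complement. The field $\hat w$ is bounded with respect to a Riemannian metric lifted from $M$, and hence is complete. An integral curve $\gamma$ of it satisfies
\[\dev\gamma(t)=\dev\gamma(0)+tw+c(t),\qquad c(t)\in W_{i-1}.\]
By induction $W_{i-1}$ acts on $\tM$, and translating $\gamma(t)$ by $-c(t)$ gives an integral curve of $w$.
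\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}(ii)]
There is a non-zero affine vector field $X(x)=Nx+b$ on $\bR^3$ which is invariant under the holonomy. By (GH1) an invariant affine field with a zero vanishes identically. Regarding $X$ as a $4\times4$ matrix, its semi-simple part is such a field. Hence $N$ is nilpotent, and $b\notin\operatorname{im}N$. Every element $g$ of the linear holonomy commutes with $N$ and fixes the class of $b$ in $\bR^3/\operatorname{im}N$.

If $N=0$ then $X$ is parallel. If $N^2\neq0$ then $g$ is a polynomial in $N$ of determinant one, and so fixes the line $\operatorname{im}N^2$ pointwise. Otherwise $N$ has rank one. Then $g$ acts by the same scalar $a$ on $\operatorname{im}N$ and on $\bR^3/\ker N$, and by $a^{-2}$ on $\ker N/\operatorname{im}N$. Since it fixes the class of $b$, we have $a=\pm1$. In each case $M$ or a double cover has a non-zero parallel vector field, and part (i) applies.
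\end{proof}

\subsection{Signature $(2,2)$}

We finally prove Theorem \ref{walker}. Let $\cW$ be the null plane field. Passing to a finite cover, we can assume that $\cW$ and $TM/\cW$ are oriented. By Proposition \ref{cont} we can also assume that $\Aut(\Sigma)$ is discrete.

Take linear co-ordinates in which the metric is $dx_1\,d\xi_1+dx_2\,d\xi_2$ and $W=\{x=0\}$. An isometry which acts trivially on $x$ has the form $(x,\xi)\mapsto(x,\xi+\alpha(x))$, where
\[\alpha=c_1\,dx_1+c_2\,dx_2+b\,(x_1\,dx_2-x_2\,dx_1).\]
The group $\Gamma_0$ acts freely and properly on each leaf by such translations. It is therefore identified with a free abelian group of these $1$-forms, of rank at most two, which is preserved by $\Delta$. We consider the three possible ranks in turn.

If $\Gamma_0$ is trivial, then $\Delta=\Gamma$ is torsion-free and $H_4(\Delta;\bQ)\neq0$. It acts freely and properly on the level set $\{d=1\}\subset\Sigma\times\cQ$, which is homeomorphic to $\Sigma\times\bH\cong\bR^4$. The quotient is then compact, contradicting Corollary \ref{noncpt}.

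If $\Gamma_0$ has a basis $\alpha_1,\alpha_2$, then the non-zero form $\alpha_1\wedge\alpha_2=\varphi\,dx_1\wedge dx_2$ is $\Delta$-invariant up to sign. The function $\varphi$ is affine, and its zero set is invariant and hence empty. So $\varphi$ is constant, $\Delta$ is area-preserving, and Theorem \ref{main} applies.

Suppose finally that $\Gamma_0$ is generated by a single non-zero form $\alpha$. Its zero set is invariant, so $b=0$, and we can take $\alpha=dx_1$. After passing to a double cover, $dx_1$ and the dual vector field $\partial/\partial\xi_1$ are defined on $M$, and the flow of this field is periodic. The linear holonomy preserves the flag
\[\langle\partial/\partial\xi_1\rangle\subset W\subset\ker dx_1,\]
and has positive eigenvalues. If an element of $\Gamma$ preserves a flow line in $\tM$, then some power of it lies in $\Gamma_0$. It thus acts on the space of flow lines with finite order, with a fixed point, and with positive eigenvalues. It therefore acts trivially, and lies in $\Gamma_0$ itself.

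It follows that $M$ is a circle bundle over a closed $3$-manifold $B$, on which $dx_1$ is a nowhere-vanishing closed $1$-form. By Tischler's argument \cite{Ti}, $B$ fibres over the circle, with a plane field tangent to the fibres which is as close as we like to $\ker dx_1$. The bundle $\ker dx_1$ contains the oriented line field induced by $\cW$, so the fibres are tori. Hence $\Gamma$ is polycyclic of Hirsch length $4$, and $M$ is complete by (GH2).\qed

\end{document}
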